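\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\nib}[1]{\noindent {\bf #1}}

\title{A short proof of pancyclicity for Hamiltonian graphs\\ of large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\delta(G)$, $\kappa(G)$ and $\alpha(G)$ denote the minimum degree,
connectivity and independence number of a graph $G$. Keevash and Sudakov proved
that a Hamiltonian graph with $\delta(G)\ge 600\alpha(G)$ is {\em pancyclic},
that is, has a cycle of every length from $3$ to $|V(G)|$. It follows that the
same holds for every graph with $\kappa(G)\ge 600\alpha(G)$. We give a short,
self-contained proof of this theorem, with $15$ in place of $600$. All cycle
lengths are obtained from one lemma, in which a small dominating tree closes a
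chain of triangles into a cycle. The lemma also shows that any graph with
$\delta(G)\ge 15\alpha(G)$ has cycles of all lengths from $3$ to
$\delta(G)-3\alpha(G)$.
\end{abstract}

\section{Introduction}

A graph on $n$ vertices is {\em Hamiltonian} if it has a cycle of length $n$,
and {\em pancyclic} if it has a cycle of each length $3,4,\dots,n$. The second
property looks much stronger than the first, but Bondy \cite{B} proposed that
natural sufficient conditions for Hamiltonicity should, with few exceptions, be
sufficient for pancyclicity as well. A much studied test case is the theorem of
Chv\'atal and Erd\H{o}s \cite{CE}: a graph $G$ with at least three vertices is
Hamiltonian whenever its connectivity $\kappa(G)$ is at least its independence
number $\alpha(G)$. Jackson and Ordaz \cite{JO} conjectured that the strict
inequality $\kappa(G)>\alpha(G)$ forces pancyclicity.

The first linear bound was found by Keevash and Sudakov \cite{KS}, who showed
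that $\kappa(G)\ge 600\alpha(G)$ is enough. Their main theorem needs less than
high connectivity: it applies to every Hamiltonian graph whose minimum degree
$\delta(G)$ is at least $600\alpha(G)$. The proof treats short, intermediate and
long cycles separately. It uses breadth first search trees, a lemma of
Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}, several random partitions,
and a further theorem for graphs with at least $150\alpha(G)^3$ vertices.

For sufficiently large graphs the connectivity problem has since been solved.
Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS2} proved the Jackson--Ordaz
conjecture asymptotically, Letzter \cite{L} proved it exactly, and Liu, Yang and
Zeng \cite{LYZ} extended it to graphs with $\kappa(G)=\alpha(G)$ that contain a
triangle. These proofs rely on bounds for cycle-complete Ramsey numbers. They
also use connectivity throughout, so they do not give the minimum degree
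theorem, for which we know of no proof other than the original one. Here we
give a much shorter proof, which also improves the constant.

\begin{theo}\label{main}
Every Hamiltonian graph $G$ with $\delta(G)\ge 15\alpha(G)$ is pancyclic.
Consequently, every graph $G$ with $\kappa(G)\ge 15\alpha(G)$ is pancyclic.
\end{theo}

As in \cite{KS}, the short cycles do not require Hamiltonicity. The next theorem
strengthens \cite[Theorem 1.3]{KS}, which gives the lengths up to
$\delta(G)/81$ when $\delta(G)\ge 300\alpha(G)$. (For large $\alpha(G)$, Letzter
\cite{L} obtains the lengths up to a small constant multiple of $\alpha(G)$
assuming only $\delta(G)>\alpha(G)$.)

\begin{theo}\label{short}
Every graph $G$ with $\delta(G)\ge 15\alpha(G)$ has a cycle of each length
$\ell$ with $3\le \ell\le \delta(G)-3\alpha(G)$.
\end{theo}

The constant in Theorem \ref{main} cannot be reduced below $2$, by the following
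example from \cite{KS}. For $k\ge 3$, arrange $k$ cliques of order $2k-2$ in a
ring and join consecutive cliques by single edges, no two of which meet. The
result is Hamiltonian, with independence number $k$ and minimum degree $2k-3$,
and it has no cycle of length $2k-1$.

We control the length of a cycle with a chain of triangles, each of which can be
traversed in one step or in two. Such chains were used by Nikiforov \cite{N},
under the name of saws, and were applied to pancyclicity in \cite{DMS2}. From
these papers we also take the idea of shortening one part of a cycle to roughly
the right length and correcting the error with the triangles. What we add is a
way to close a chain by a short path. We set aside a small dominating tree,
provided by an argument of Duchet and Meyniel \cite{DM}, and grow many chains
from one vertex outside it. By the pigeonhole principle, two of them end next to
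nearby vertices of the tree. This gives Theorem \ref{short} at once. For a longer
cycle we keep an arc of the Hamilton cycle and insert further vertices one at a
time. As was observed in \cite{KS}, if insertion gets stuck then the vertices
left over span a graph of large minimum degree. In that graph we find a closed
chain, and the Hamilton cycle itself connects it to the arc.

Section 2 contains three known facts with their proofs. Both theorems are proved
in Section 3, and Section 4 has some closing remarks. The only result that these
proofs quote is the Chv\'atal--Erd\H{o}s theorem, which is needed just for the
second sentence of Theorem \ref{main}.

\medskip
\nib{Notation.} Graphs are finite, simple and non-empty. The {\em length}
$e(P)$ of a path or cycle $P$ is its number of edges. In Sections 2 and 3, $k$
is a positive integer and $G$ is a graph with $\alpha(G)\le k$. Thus any $k+1$
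vertices of $G$ span an edge, and the same is true in every induced subgraph of
$G$.

\section{Preliminaries}

\subsection{Paths}

The first fact says that a path can be shortened to approximately any given
length. It appears in \cite{N} as the Chopping Lemma, and also in \cite{KS}.

\begin{prop}\label{shorten}
Let $P$ be a path in $G$ and let $m$ be an integer with $1\le m\le e(P)$. Then
there is a path $P'$ with the same ends as $P$ such that $V(P')\subseteq V(P)$
and $m\le e(P')\le m+2k-2$.
\end{prop}

\begin{proof}
Among the paths of length at least $m$ that join the ends of $P$ within $V(P)$,
let $P'=u_0u_1u_2\cdots$ be a shortest one. Suppose that $e(P')\ge m+2k-1$. Then
$e(P')\ge 2k$, and two of the $k+1$ vertices $u_0,u_2,\dots,u_{2k}$ are
adjacent. Using this edge shortens $P'$ by at least $1$ and at most $2k-1$,
contrary to the choice of $P'$.
\end{proof}

\subsection{Cycles}

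The second fact is the extension step of Chv\'atal and Erd\H{o}s \cite{CE}, in
the form used in \cite{E,KS}.

\begin{prop}\label{insert}
If $C$ is a cycle in $G$ and $v\notin V(C)$ has more than $k$ neighbours on $C$,
then $G$ has a cycle with vertex set $V(C)\cup\{v\}$.
\end{prop}

\begin{proof}
Orient $C$ and write $u^+$ for the successor of $u$. The successors of the
neighbours of $v$ span an edge, say $u^+w^+$. Go from $v$ to $u$, backwards
along $C$ to $w^+$, across to $u^+$, forwards along $C$ to $w$, and back to $v$.
\end{proof}

\subsection{Dominating trees}

The third fact is due to Duchet and Meyniel \cite{DM}.

\begin{prop}\label{tree}
If $G$ is connected, then it contains a tree $T$ with at most $2k-1$ vertices
such that every vertex outside $T$ has a neighbour in $T$.
\end{prop}

\begin{proof}
Choose a tree $T$ in $G$ and a set $I\subseteq V(T)$ that is independent in $G$,
with $|V(T)|=2|I|-1$ and with $I$ as large as possible. Such pairs exist, as
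$T$ may be a single vertex. Clearly $|V(T)|\le 2k-1$. If some vertex outside $T$
has no neighbour in $T$, then by connectedness there is a vertex $z$ at distance
exactly $2$ from $V(T)$. Adding $z$ to $I$, and adding to $T$ a path of length
$2$ from $V(T)$ to $z$, contradicts the choice of $I$.
\end{proof}

\section{Proofs}

A {\em $t$-chain} in $G$ is a path $x_0x_1\cdots x_{2t}$ such that
$x_{2i-2}x_{2i}$ is an edge of $G$ for $1\le i\le t$. The $t$ subpaths
$x_{2i-2}x_{2i-1}x_{2i}$ are its {\em teeth}. To {\em skip} a tooth is to
replace it by the edge joining its ends. The middle vertex of a tooth lies in no
other tooth, so teeth can be skipped independently, and each one skipped reduces
the length by exactly $1$. Both theorems come from the following lemma.

\begin{lemma}\label{key}
Let $t\ge 1$ and $q\ge 2$ be integers with $tq\ge 4k$, and suppose that
$\delta(G)\ge 2tq+3k-2$. Then $G$ has a cycle made up of a $2t$-chain and a path
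of length $s$, where $2\le s\le t+1$.
\end{lemma}

\begin{proof}
Passing to a component, we may assume that $G$ is connected. Let $T$ be the tree
from Proposition \ref{tree}. Since $\delta(G)\ge 2k$, there is a vertex $x$
outside $T$. We greedily build $q$ different $t$-chains that start at $x$, avoid
$T$, and are disjoint apart from $x$. Suppose that we need to add a tooth at a
vertex $v$. Besides $v$, the tree and the chains built so far use at most
$(2k-1)+(2tq-2)$ vertices, so $v$ has at least $k+1$ unused neighbours. Two of
these are adjacent, and with $v$ they form the next tooth.

Let $y_1,\dots,y_q$ be the far ends of the chains, and choose a neighbour
$p_i\in V(T)$ of each $y_i$, allowing repetitions. The closed walk around $T$
that traverses every edge twice has length at most $4k-4$. For each $i$, mark
one visit of this walk to $p_i$. The $q$ marks cut the walk into $q$ pieces,
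some possibly of length zero. Hence there are indices $i\ne j$ such that the
path in $T$ from $p_i$ to $p_j$ has length at most $(4k-4)/q<t$. The $i$th and
$j$th chains together form a $2t$-chain from $y_i$ to $y_j$, and we close it
with this path and the edges $y_ip_i$ and $y_jp_j$.
\end{proof}

For the short cycles it remains only to choose $t$ and $q$.

\begin{proof}[\bf Proof of Theorem \ref{short}]
Put $k=\alpha(G)$. Every neighbourhood spans an edge, so $G$ has a triangle.
Given $4\le\ell\le\delta(G)-3k$, let $t\ge 1$ be the integer with
$4t-1\le\ell\le 4t+2$. Then $\ell\ge 3t+1$: for $t=1$ because $\ell\ge 4$, and
for $t\ge 2$ because $4t-1\ge 3t+1$. Let $q\ge 2$ be the least integer with
$tq\ge 4k$. If $q=2$ then $2tq\le\ell+1$, and if $q\ge 3$ then
$2tq\le 3t(q-1)<12k$. In both cases $2tq\le\delta(G)-3k+1$, so Lemma \ref{key}
gives a cycle of length $4t+s$ with $2t$ teeth, where $2\le s\le t+1$. By
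skipping teeth we obtain every length from $2t+s$ to $4t+s$. These include
$\ell$, since $2t+s\le 3t+1\le\ell\le 4t+2\le 4t+s$.
\end{proof}

One more application of the lemma gives all the remaining lengths.

\begin{proof}[\bf Proof of Theorem \ref{main}]
The second statement follows from the first, by the Chv\'atal--Erd\H{o}s theorem
and the inequality $\delta(G)\ge\kappa(G)$. For the first, put $k=\alpha(G)$ and
$n=|V(G)|$, and let $H$ be a Hamilton cycle. Theorem \ref{short} gives the
lengths up to $12k$, so suppose for a contradiction that $G$ has no cycle of
length $\ell$, where $12k<\ell\le n$. Fix a subpath $P$ of $H$ of length
$\ell-2k+1$.

We begin by finding a cycle with many teeth that avoids $P$. By Proposition
\ref{shorten} with $m=1$, the other path in $H$ between the ends of $P$ can be
shortened to length at most $2k-1$. So some cycle of length at most $\ell$
contains all the vertices of $P$. Let $C$ be a longest such cycle. Then
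$e(C)<\ell\le n$, so there are vertices outside $C$, and by Proposition
\ref{insert} each of them has at most $k$ neighbours on $C$. Thus $G-V(C)$ has
minimum degree at least $14k$. Applying Lemma \ref{key} to this graph with
$t=2k$ and $q=2$, we get a cycle $Z$ that is disjoint from $P$, has length at
most $10k+1$, and contains a $4k$-chain.

Now we join $P$ to $Z$. Extend $P$ along $H$ in each direction until it first
meets $Z$. This gives a path $Q$ that meets $Z$ only in its ends $a$ and $b$,
which are distinct because $H$ visits every vertex of $Z$. The cycle $Z$
consists of two paths from $a$ to $b$, and each tooth lies in one of them unless
its middle vertex is $a$ or $b$. So one of these two paths, say $A$, contains at
least $2k-1$ teeth. In particular $2k-1\le e(A)\le 10k$, and therefore
\[
1\le \ell-e(A)\le \ell-2k+1=e(P)\le e(Q).
\]
By Proposition \ref{shorten} with $m=\ell-e(A)$, we can shorten $Q$ to a path
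that forms with $A$ a cycle of length $\ell+j$, where $0\le j\le 2k-2$. Skipping
$j$ teeth of $A$ leaves a cycle of length $\ell$, a contradiction.
\end{proof}

\section{Concluding remarks}

Our argument also applies when the degree condition is replaced by a lower bound
on the number of vertices. Let $G$ be Hamiltonian with $\alpha(G)\le k$ and
$n>15k^2$ vertices. Any set of more than $dk$ vertices contains an induced
subgraph of minimum degree at least $d$, since otherwise we could choose $k+1$
independent vertices greedily. Taking $d=15k$, Theorem \ref{short} gives the
cycle lengths up to $12k$. If $12k<\ell<n-11k^2$, we take $d=11k$ and apply
Lemma \ref{key} outside $P$ to find $Z$. The last paragraph of the proof of
Theorem \ref{main} then gives a cycle of length $\ell$. The lengths from
$n-11k^2$ to $n$ follow by repeated use of a result from \cite{DMS1}: a
Hamiltonian graph with independence number at most $k$ and $N>2k^2+2k$ vertices
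has a cycle of length $N-1$. So $G$ is pancyclic. A quadratic bound is not new.
The main theorem of \cite{DMS1} gives the asymptotically sharp bound
$(2+o(1))k^2$, and that paper also has a short proof with a larger constant.

We have chosen the constant $15$ to keep the arithmetic simple. The ring of
cliques described in the introduction suggests the following problem.

\medskip
\nib{Question.} Is every Hamiltonian graph $G$ with $\delta(G)\ge 2\alpha(G)$
pancyclic?

\end{document}
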